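\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\P{{\mathbb P}}
\def\Fq{{\mathbb F}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}

\title{\bf Logarithmic bundles, Frobenius\\ and Terao's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{R\'esum\'e :} Nous d\'emontrons la conjecture de Terao pour les arrangements $\Fq_q$-lin\'eaires du plan ayant une droite de corang au plus trois (th\'eor\`eme \ref{main}). Dans le cas critique, la libert\'e d\'epend de l'alignement de trois points conjugu\'es, et un th\'eor\`eme de type Torelli montre que le treillis d\'ecide de cet alignement.}

\smallskip

{\small \textbf{Abstract :} We prove Terao's conjecture for the $\Fq_q$-linear line arrangements having a line of corank at most three, and we determine which of them are free (Theorem \ref{main}). In the critical case, freeness depends on whether three conjugate points are collinear. The numbers of multiple points do not decide this, but a theorem of Torelli type shows that the lattice does.}

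\smallskip

{\footnotesize ``L'alg\`ebre n'est qu'une g\'eom\'etrie \'ecrite, la g\'eom\'etrie n'est qu'une alg\`ebre figur\'ee.'' (Sophie Germain)}

\section{Introduction}

For lines in general position, Dolgachev and Kapranov \cite{DK} and Vall\`es \cite{Va2} explained by plane geometry why a line jumps for the logarithmic bundle. At the other extreme are the free arrangements, whose bundle splits and has no jumping line. Terao's conjecture \cite[Conj.~4.138]{OT} says that, over a fixed field, the intersection lattice decides whether an arrangement is free.

\smallskip

The conjecture holds up to $14$ lines in every characteristic \cite{BK}, and up to $20$ complex lines \cite{AS}. The stronger statement that the lattice determines the generic splitting type fails for $21$ complex lines \cite{AAS}. For an arbitrary number of lines, there are criteria using a point of large multiplicity \cite{FV} or a line with many intersection points \cite{Ab}.

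\smallskip

In positive characteristic the Frobenius map supplies vector fields that the lattice need not see. Ziegler \cite{Zi} used them to show that freeness can depend on the characteristic, and Tsujie \cite{Ts} has just used them to disprove the conjecture over $\Fq_{121}$. On the other hand, Yoshinaga \cite{Yo2} showed that freeness is a numerical property of large arrangements defined over a given finite field.

\smallskip

We study here the arrangements whose equations form a vector space over $\Fq_q$. They carry many Frobenius vector fields and need not be defined over a finite field, so they are natural candidates for counterexamples. When one of the lines has corank at most three we settle the question, for every $q$ and any number of lines. Freeness is the equality case of an inequality of Cauchy--Davenport type (Proposition \ref{link}). In the critical case, the realizations of the lattice give unstable lines of a rank two Steiner sheaf on an auxiliary plane. The conjecture then holds for the same reason as the Torelli theorem of \cite{DK} and \cite{Va1}: a Steiner sheaf has few unstable lines unless they are dual to points of a conic.

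\smallskip

This is a partial result. It does not settle the conjecture over $\mathbb C$, nor for linear arrangements of larger corank.

\smallskip

In the last section we construct, for every $q$, infinitely many pairs of these arrangements with the same numbers of points of each multiplicity, one free and the other not. The lattice is therefore really needed.

\subsection{Notation}

Let $k=\Fq_q$ and let $K$ be an algebraically closed field containing $k$. Extension of scalars changes neither the lattice nor freeness, so we lose nothing by working over $K$.

\smallskip

Let $\cal A$ be an arrangement in $\P^2$ containing the line $z=0$, and let $S$ be the homogeneous coordinate ring. We denote by $D$ the module of derivations of $S$ that kill $z$ and are tangent to all the lines of $\cal A$. It is a complement of the Euler summand in the module of logarithmic derivations. Thus $\cal A$ is free if and only if $D$ is free, and the degrees of a basis of $D$ are the \emph{exponents}. The sheaf $E$ of $D$ is the logarithmic bundle.

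\smallskip

An arrangement is \emph{$k$-linear} if its lines are given by the nonzero elements of a finite-dimensional $k$-space $U$ of linear forms. The \emph{corank} of one of its lines $\{\alpha=0\}$ is $\dim_k U/(U\cap K\alpha)$.

\smallskip

We write $F$ for the operation of raising to the $q$-th power the coordinates of a vector, or the values of a map to $K$. We use three classical facts \cite[\S\S1.2--1.3]{Go}.
\begin{itemize}
\item[(M1)] If $V\subset K$ is a $k$-space of dimension $w$, then $\prod_{v\in V}(T-v)=\sum_{i=0}^w a_iT^{q^i}$ with $a_0\neq0$.
\item[(M2)] $\det(y,Fy,F^2y)=\prod_{[u]\in\P^2(k)}u\cdot y$, up to a nonzero constant.
\item[(M3)] If $\psi:X\to K$ is $k$-linear of finite rank $\rho$, then $\psi,F\psi,\dots,F^{\rho-1}\psi$ form a $K$-basis of the space of $k$-linear maps $X\to K$ vanishing on $\ker\psi$.
\end{itemize}
A vector $c\in K^3$ is \emph{admissible} if its coordinates are independent over $k$. By (M2), this means that $c,Fc,F^2c$ are independent over $K$. We write $[c]$ for the corresponding point of $\P^2$.

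\section{Link between freeness and products of subspaces}

Fix an admissible vector $c$, a $k$-subspace $V\subset K$ of dimension $w\ge1$, and $t\in K$. Put $Q=q^w$. In the affine plane $\Pi=\{x\in K^3\mid c\cdot x=t\}$ consider the lines
$$H_{u,v}=\{u\cdot x=v\},\qquad u\in k^3\setminus\{0\},\ v\in V.$$
Since $c$ is admissible, $H_{u,v}$ and $H_{u',v'}$ are parallel only when $u$ and $u'$ are proportional. Together with the line at infinity they form a $k$-linear arrangement ${\cal A}(c,V,t)$ of $(q^2+q+1)Q+1$ lines.

\smallskip

Let $C\subset K$ be the $k$-span of the coordinates of $c$, and $CV$ the $k$-span of the products of an element of $C$ by an element of $V$. Put
$$\kappa=\dim_k CV-w\ \text{ if }t\in CV,\qquad \kappa=\infty\ \text{ otherwise}.$$
The set $G=V^3\cap\Pi$ has $Q^2q^{-\kappa}$ elements. When $\kappa$ is finite, translation by a point of $G$ reduces us to $t=0$. Finally put
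$$j=\begin{cases}0&\text{if }[F^wc]=[c],\\ 2&\text{if }c,\ Fc,\ F^{w+1}c\text{ are independent},\\ 1&\text{otherwise.}\end{cases}$$

\begin{pro}\label{link}
We have $\kappa\ge j$, and ${\cal A}(c,V,t)$ is free if and only if $\kappa=j$. For $\kappa=j=0,1,2$ the exponents are respectively
$$\big(Q,(q^2+q)Q\big),\qquad \big(qQ,(q^2+1)Q\big),\qquad \big((q+1)Q,q^2Q\big).$$
\end{pro}

The proof combines the classical Frobenius basis for the arrangement of all rational hyperplanes \cite{OT} with the idea of Yoshinaga's criterion \cite{Yo1}, which is to compare the plane with the line at infinity.

\smallskip

{\bf Proof of Proposition \ref{link}.} Write $S=K[x_1,x_2,x_3,z]/(c\cdot x-tz)$ and $y_i=\prod_{v\in V}(x_i-vz)$. By (M1), for $u\in k^3$ we have $u\cdot y=\prod_{v\in V}(u\cdot x-vz)$. Identifying a derivation with its values on $x_1,x_2,x_3$, we get
$$D=\{\theta\in\widetilde D\mid c\cdot\theta=0\},\qquad \widetilde D=\{\theta\in S^3\mid u\cdot y\text{ divides }u\cdot\theta\text{ for all }u\in k^3\setminus\{0\}\}.$$
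The vectors $y,Fy,F^2y$ belong to $\widetilde D$. The determinant of any three elements of $\widetilde D$ is divisible by the pairwise coprime forms $u\cdot y$, $[u]\in\P^2(k)$. By (M2) and Cramer's rule, $y,Fy,F^2y$ is a basis of $\widetilde D$. Hence $D$ is the module of syzygies of the three forms
$$f_i=c\cdot F^iy=(F^{-i}c\cdot y)^{q^i},\qquad i=0,1,2.$$
Let $I=(f_0,f_1,f_2)$. By the Auslander--Buchsbaum formula, $D$ is free if and only if $S/I$ has positive depth.

\smallskip

We first work at infinity. Modulo $z$ we have $y\equiv F^wx$, so
$$f_i\equiv l_i^{\,Qq^i},\qquad l_i=F^{-w-i}c\cdot x.$$
The $l_i$ span the linear forms on the plane $c\cdot x=0$. We have $l_0=0$ exactly when $j=0$, and $l_0,l_1$ are independent exactly when $j=2$. The exponents $Qq^i$ are increasing powers of $q$. So, modulo $z$, the ideal $I$ is the complete intersection
$$(f_1,f_2)\ \text{ if }j=0,\qquad (f_0,f_2)\ \text{ if }j=1,\qquad (f_0,f_1)\ \text{ if }j=2.$$
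In each case
\begin{equation}\label{inf}
\dim_K S/(I,z)=Q^2q^{3-j}.
\end{equation}

Now set $z=1$. As $c,F^{-1}c,F^{-2}c$ are independent, the zero set of $I$ is $\{y=0\}=G$. To find the length at a point of $G$, translate this point to the origin, so that $t=0$. Let $\mathfrak n$ be the ideal of the local ring generated by the $x_i^{q^2}$.

Since $y=a_0x+a_1Fx+\cdots$ with $a_0\ne0$, the functions $s_1=F^{-1}c\cdot y$ and $s_2=F^{-2}c\cdot y$ are local coordinates. The ideal $(f_1,f_2)=(s_1^q,s_2^{q^2})$ has colength $q^3$ and contains $\mathfrak n$. Modulo $\mathfrak n$,
$$f_0\equiv a_1\,c\cdot Fx,\qquad f_1\equiv a_0^q\,c\cdot Fx.$$
Thus $f_0\in(f_1,f_2)$ locally, and the scheme defined by $I$ has length
\begin{equation}\label{aff}
q^3|G|=Q^2q^{3-\kappa}.
\end{equation}

Let $N_0$ be the kernel of multiplication by $z$ on $S/I$. It has finite length by (\ref{inf}), so it vanishes if and only if $S/I$ has positive depth. In each degree $d$,
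$$\dim\big(S/(I,z)\big)_d=\dim(S/I)_d-\dim(S/I)_{d-1}+\dim (N_0)_{d-1}.$$
Summing over $d$ and using (\ref{inf}) and (\ref{aff}) gives
$$\dim N_0=Q^2\big(q^{3-j}-q^{3-\kappa}\big).$$
This proves the inequality and the criterion.

If $N_0=0$, then $D/zD$ is the module of syzygies of the $f_i$ modulo $z$. A basis consists of the Koszul relation of the complete intersection and the relation expressing the redundant generator. Their degrees are the stated exponents.~$\Box$

\section{Linear arrangements of the plane}

\begin{theo}\label{main}
Let $\cal A$ be a $k$-linear arrangement having a line of corank at most three.\\
a) Either $\cal A$ is supersolvable, and so free, or it is projectively equivalent to some ${\cal A}(c,V,t)$.\\
b) ${\cal A}(c,V,t)$ is free if and only if $\kappa\le1$, or $\kappa=2$ and $\det(c,Fc,F^{w+1}c)\neq0$.\\
c) Let ${\cal A}'$ be any arrangement over $K$ with the same intersection lattice as $\cal A$. Then ${\cal A}'$ is free if and only if $\cal A$ is free.
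\end{theo}

{\bf Remark 1.} In c), the arrangement ${\cal A}'$ is not assumed to be linear, nor to be defined over the same subfield of $K$ as $\cal A$.\\
{\bf Remark 2.} The determinant in b) can vanish when $\kappa=2$, for every $q$. See the example below and Proposition \ref{pairs}.

\smallskip

{\bf Proof of Theorem \ref{main}.} Let $z=0$ be a line of corank at most three, and put $V=\{v\in K\mid vz\in U\}$. The space $U'=U/Vz$ consists of linear forms on this line.

Suppose that $\dim_kU'\le2$, or that two $k$-independent elements of $U'$ are proportional over $K$. Then some subspace $U_1\subset U$ of codimension at most one consists of forms vanishing at a common point. Every two-dimensional subspace of $U$ meets $U_1$ nontrivially. So every intersection point lies on a line of $\cal A$ through that common point, and $\cal A$ is supersolvable. This is a property of the lattice, and it implies freeness \cite[Thm.~4.58]{OT}.

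Otherwise, lift a basis of $U'$ to $x_1,x_2,x_3\in U$. These forms satisfy one relation $c\cdot x=tz$, and $c$ is admissible because no two $k$-independent elements of $U'$ are proportional. This proves a).

\medskip

By Proposition \ref{link}, for b) we need only exclude the case $\kappa=1$, $j=0$. Let $k'$ be the finite field $\{a\in K\mid aCV\subset CV\}$. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}, applied to $k'C$ and $k'V$, states that
$$\dim_k CV\ \ge\ \dim_k k'C+\dim_k k'V-\dim_k k'.$$
If $\kappa=1$, then $\dim_kk'C-\dim_kk'\le1$. This difference is a multiple of $\dim_kk'$, and it equals $2$ if $k'=k$. So it is zero, and $[c]\in\P^2(k')$. As $\dim_kk'$ divides $\dim_kCV=w+1$, we get $[F^{w+1}c]=[c]$. Then $j=0$ would give $[Fc]=[c]$, which is impossible. This proves b).

\medskip

For c) we may take ${\cal A}={\cal A}(c,V,t)$. We first find all the realizations of its lattice.

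\begin{lem}\label{real}
Let ${\cal A}'$ have the lattice of ${\cal A}(c,V,t)$. Up to an automorphism of $K$ and a projective transformation, ${\cal A}'={\cal A}(c',\varphi(V),t')$, where $\varphi:V\to K$ is injective and $k$-linear, and
$$c\cdot v=t\iff c'\cdot\varphi(v)=t'\qquad\text{for all }v\in V^3.$$
\end{lem}

{\bf Proof of Lemma \ref{real}.} Send to infinity the line of ${\cal A}'$ corresponding to $z=0$, and let $H'_{u,v}$ correspond to $H_{u,v}$. The lattice records which lines are parallel. It also records that $H'_{u,v}$, $H'_{u',v'}$ and $H'_{u+\lambda u',v+\lambda v'}$ have a common affine point whenever $u,u'$ are independent and $\lambda\in k$.

Let $u=e_1$ be the first basis vector, and fix an affine equation $\alpha$ of $H'_{u,0}$. Define the injection $\varphi$ by $H'_{u,v}=\{\alpha=\varphi(v)\}$. Given $u'\notin ku$, choose the equation $\beta$ of $H'_{u',0}$ for which $H'_{u+u',0}=\{\alpha+\beta=0\}$. The concurrences on the two axes give
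$$H'_{u+u',v}=\{\alpha+\beta=\varphi(v)\},\qquad H'_{u',v}=\{\beta=\varphi(v)\}.$$
The other concurrences show that $\varphi$ is additive.

Likewise $H'_{u+\lambda u',v}=\{\alpha+\sigma(\lambda)\beta=\varphi(v)\}$ for some $\sigma(\lambda)\in K$, and $\varphi(\lambda v)=\sigma(\lambda)\varphi(v)$. Hence $\sigma:k\to K$ is a field homomorphism. Applying a power of the absolute Frobenius of $K$ to ${\cal A}'$, we may assume that $\varphi$ is $k$-linear.

For every $u\neq0$ there is now a unique affine function $\alpha_u$ such that $H'_{u,v}=\{\alpha_u=\varphi(v)\}$ for all $v$. By uniqueness, $\alpha_{\lambda u}=\lambda\alpha_u$. For independent $u,u'$, the functions $\alpha_{u+u'}$ and $\alpha_u+\alpha_{u'}$ agree on the grid of points $H'_{u,v}\cap H'_{u',v'}$, so they are equal.

Therefore $(\alpha_{e_1},\alpha_{e_2},\alpha_{e_3})$ maps the affine plane onto a plane $c'\cdot x=t'$ of $K^3$, and maps $H'_{u,v}$ to $\{u\cdot x=\varphi(v)\}$. The vector $c'$ is admissible because the $q^2+q+1$ directions are distinct. The last assertion expresses the concurrence of the three lines $H_{e_i,v_i}$.~$\Box$

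\medskip

It follows that $\cal A$ and ${\cal A}'$ have the same $w$ and the same $\kappa$. By b), only the case $\kappa=2$ remains. We may assume $t=0$, and then $t'=0$. We may also assume $w\ge2$, since for $w=1$ the determinant in b) never vanishes.

The next lemma is the Torelli statement that we need. Its model is the theorem that a Steiner bundle with too many unstable hyperplanes is a Schwarzenberger bundle (\cite{DK}, \cite{Va1}; see \cite{FMV} for sheaves). Conics play a similar role in the linear Vosper theorem of \cite{BSZ}. Our points need not be in general position and the characteristic is positive, so we give a full proof.

\begin{lem}\label{torelli}
In this situation, suppose that $[c']\ne[F^mc]$ for all $m\in\mathbb Z$. Then all the points $[F^mc]$ lie on one conic, and $[c],[Fc],\dots,[F^{w+1}c]$ are distinct.
\end{lem}

{\bf Proof of Lemma \ref{torelli}.} Let $V^*={\rm Hom}_k(V,K)$, and let $\iota\in V^*$ be the inclusion. Let $M\subset K^3\otimes V^*$ be the space of $k$-linear maps $V^3\to K$ vanishing on $G$. It is stable under $F$ and has dimension $w+2$. Both $c\otimes\iota$ and $c'\otimes\varphi$ have kernel $G$. Put
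$$d_m=F^mc,\qquad c'_i=F^ic',\qquad\varphi_i=F^i\varphi\qquad(m\in\mathbb Z,\ 0\le i\le w+1).$$
By (M3), the tensors $d_m\otimes F^m\iota$ span $M$, the tensors $c'_i\otimes\varphi_i$ form a basis of $M$, and the $\varphi_i$ span $V^*$.

The space $N\subset K^{w+2}$ of relations among the $\varphi_i$ therefore has dimension two. Let $g_i\in N^*$ be its coordinate functions, which span $N^*$. Let $\cal B$ be the space of bilinear forms $B$ on $N^*\times K^3$ such that
$$B(g_i,c'_i)=0\qquad\text{for all }i.$$

Put $M_m=\{\chi\in V^*\mid d_m\otimes\chi\in M\}$. For $\chi\in M_m$, write
$$d_m\otimes\chi=\sum_i\lambda_i\,c'_i\otimes\varphi_i.$$
Reducing modulo $d_m$, we obtain a linear map $T:N^*\to K^3/Kd_m$ with $T(g_i)=\lambda_i\overline{c'_i}$. Define $B_\chi(g,y)=\det(Tg,y,d_m)$. Then $B_\chi\in\cal B$ and $B_\chi(\,\cdot\,,d_m)=0$. By hypothesis $\overline{c'_i}\neq0$, so
\begin{equation}\label{supp}
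\lambda_i=0\iff B_\chi(g_i,\,\cdot\,)=0.
\end{equation}
In particular the linear map $\chi\mapsto B_\chi$ is injective on $M_m$.

Write $\lambda^{(m)}$ and $B_m$ for the vector and the form given by $\chi=F^m\iota$. The $\lambda^{(m)}$ span $K^{w+2}$. We note three facts.
\begin{itemize}
\item[(i)] No $g_i$ is zero. Otherwise $\lambda_i^{(m)}=0$ for all $m$.
\item[(ii)] No two of the tensors $g_i\otimes c'_i$ are proportional. Otherwise two coordinates of $\lambda^{(m)}$ would satisfy a linear relation independent of $m$.
\item[(iii)] For each $m$, the $c'_i$ with $\lambda_i^{(m)}\ne0$ are not all proportional. Otherwise $d_m$ would be proportional to them.
\end{itemize}

We claim that $\dim{\cal B}=2$. Since the $d_m$ span $K^3$, no nonzero form kills all of them. So the $B_m$ are not all proportional, and $\dim{\cal B}\ge2$.

Suppose that $\dim{\cal B}\ge3$. Then all the $g_i\otimes c'_i$ lie in the span of the three independent tensors with indices $0,1,2$. For $i\ge3$, expand $c'_i$ in the basis $c'_0,c'_1,c'_2$. By (ii), at least two coefficients are nonzero, and $g_i$ is proportional to $g_l$ whenever the coefficient of $c'_l$ is nonzero.

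Such an index $i$ exists because $w\ge2$, and the $g_i$ are not all proportional. So we can write $\{0,1,2\}=\{a,b,e\}$ in such a way that every $g_i$ with $i\ne e$ is proportional to $g_a$. By (iii) and (\ref{supp}), the linear form $B_m(g_a,\,\cdot\,)$ is not zero. It vanishes at $c'_a$, $c'_b$ and $d_m$. Thus every $d_m$ lies in the span of $c'_a$ and $c'_b$, a contradiction. The claim is proved.

\smallskip

View a basis $B',B''$ of $\cal B$ as two linear maps $K^3\to N$. The quadratic form
$$y\longmapsto B'(y)\wedge B''(y)$$
vanishes at every $d_m$, since the nonzero combination $B_m$ of $B'$ and $B''$ kills $d_m$.

Suppose that this form is identically zero. A linear space of $2\times2$ matrices of rank at most one has a common kernel or a common image line. Here a common kernel would make $B'$ and $B''$ dependent. So there is $n\in N$ such that $\cal B$ consists of the forms $g(n)\ell(y)$, where $\ell$ runs through the linear forms vanishing at one point $o\in\P^2$. Then $[c'_i]=o$ whenever $g_i(n)\neq0$. By (\ref{supp}) this contradicts (iii). Hence the quadratic form defines the required conic.

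\smallskip

Finally, $\dim M_m$ does not depend on $m$, because $M$ is stable under $F$. If it were $2$, every form in $\cal B$ would kill every $d_m$. So it is $1$. The lines $d_m\otimes M_m$ depend only on $[d_m]$ and span $M$. Therefore the orbit of $[c]$ has at least $w+2$ points.~$\Box$

\medskip

We return to c). By symmetry, it is enough to show that if $\cal A$ is not free then ${\cal A}'$ is not free. So suppose that $[c]$, $[Fc]$ and $[F^{w+1}c]$ lie on a line $L$.

If Lemma \ref{torelli} applied, each of the lines $L$, $FL$, $F^2L$ would contain three distinct points of the conic, and would be a component of it. But these three lines are distinct. Indeed $[F^2c]$ lies on $FL$ and on $F^2L$ but not on $L$, and $L\neq FL$ gives $FL\ne F^2L$.

Hence $[c']=[F^mc]$ for some $m$. Then $\det(c',Fc',F^{w+1}c')=0$, and ${\cal A}'$ is not free by b).~$\Box$

\medskip

When the determinant vanishes, we can also say which lines jump.

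\begin{pro}\label{jump}
Suppose that $\kappa=2$ and $j=1$, and let $P$ be the point $z=l_0=0$. The generic splitting type of $E$ is $O(-r)\oplus O(-r')$, where
$$r=(q+1)Q-Q/q,\qquad r'=q^2Q+Q/q.$$
The jumping lines are exactly the lines through $P$.
\end{pro}

{\bf Proof of Proposition \ref{jump}.} Take $t=0$. The curves $f_0$ and $f_1$ have degrees $Q$ and $qQ$. They contain the affine scheme of length $qQ^2$ defined by $I$, and also the point $P$. By B\'ezout's theorem, their greatest common divisor $\gamma$ is not constant.

On the affine plane $f_0$ and $f_1$ are additive, so they define a subgroup scheme, which has dimension one. By homogeneity it has no isolated or embedded point. Its ideal is therefore $(\gamma)$, and $I=(\gamma,f_2)$ on the affine plane. The curves $\gamma$ and $f_2$ do not meet at infinity. Hence $q^2Q\deg\gamma=qQ^2$, and $\deg\gamma=Q/q$.

The syzygy $(f_1/\gamma,-f_0/\gamma,0)$ is a section of $E(r)$. Its entries vanish together only at $P$. Since $f_2(P)\neq0$, the bundle $E$ is a subbundle of $\bigoplus O(-Qq^i)$ near $P$, so the section itself vanishes there. We obtain
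$$0\to O(-r)\to E\to{\cal J}_Z(-r')\to0,$$
where $Z$ is nonempty and supported at $P$. As $r<r'$, this sequence splits on every line missing $P$. On a line through $P$, the section generates a subbundle of degree greater than $-r$.~$\Box$

\medskip

{\bf Example.} Take $q=2$. Let $C\subset\Fq_{128}$ be the set of roots of $X^8+X^4+X$, let $c$ be a basis of $C$, and let $V$ be the orthogonal of $C$ for the trace form. Then $w=4$, and we shall see below that $\kappa=2$.

The arrangement ${\cal A}(c,V,0)$ has $113$ lines, with $7$ points of multiplicity $17$, $64$ points of multiplicity $7$, and $1344$ triple points. These are the numbers of a free arrangement with exponents $(48,64)$. However, the seven conjugates of $[c]$ form a Fano configuration in which $[c],[Fc],[F^5c]$ are collinear. The generic splitting type is $O(-40)\oplus O(-72)$, and by Theorem \ref{main} no realization of this lattice over $K$ is free.

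\section{Finite fields, duality and Steiner sheaves}

We now explain where the logarithmic bundles of \cite{DK} enter, and we show that both alternatives occur when $\kappa=2$.

\subsection{Outline of the construction}

Suppose that $\kappa=2$ and $t=0$. On the plane of lines in $C\otimes_kK$, multiplication defines a Steiner sheaf of rank two:
$$0\to V\otimes_kO(-1)\to CV\otimes_kO\to{\cal S}\to0.$$
A line $\{a\mid d\cdot a=0\}$ is called unstable if $\cal S$ has a nonzero map to its structure sheaf. This happens exactly when the space $M$ of Lemma \ref{torelli} contains a nonzero tensor $d\otimes\chi$. So each realization of the lattice gives a Frobenius orbit of unstable lines.

To produce examples we go backwards. We start from an orbit of $h$ conjugate lines and take for $\cal S$ its logarithmic sheaf. The resulting arrangement has $(q^2+q+1)q^{h-3}+1$ lines. It is free exactly when three specified lines of the small arrangement are not concurrent.

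\subsection{The construction in detail}

{\bf The space $V$}

\smallskip

Let $h\ge4$, and let $c\in(\Fq_{q^h})^3$ be admissible, with the orbit of $[c]$ of size exactly $h$. Let $V=C^\perp$ be the orthogonal of $C$ for the trace form of $\Fq_{q^h}$ over $k$, so that $w=h-3$.

The orthogonal of $CV$ is $\{a\mid aC\subset C\}$. This is a field over which $C$ is a vector space, so it is $k$ or $\Fq_{q^3}$. The second case would give $[F^3c]=[c]$. Hence $CV$ is the kernel of the trace, and $\kappa=2$.

Since $F^{w+1}c=F^{-2}c$, Theorem \ref{main} gives
\begin{equation}\label{crit}
{\cal A}(c,C^\perp,0)\text{ is free}\iff\det(c,F^2c,F^3c)\neq0.
\end{equation}

{\bf The logarithmic sheaf}

\smallskip

Identify $\Fq_{q^h}\otimes_kK$ with $K^h$. Then
$$V\otimes K=\Big\{n\ \Big|\ \sum n_iF^ic=0\Big\},\qquad CV\otimes K=\Big\{n\ \Big|\ \sum n_i=0\Big\},$$
and $a\in K^3$ acts by $(n_i)\mapsto\big((a\cdot F^ic)\,n_i\big)$. This is the Steiner presentation of the sheaf of logarithmic forms along the $h$ lines $a\cdot F^ic=0$ (see \cite{DK}, and \cite{Do} when there are triple points). Criterion (\ref{crit}) asks whether the lines with indices $0$, $2$ and $3$ are concurrent.

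\smallskip

{\bf The pairs}

\begin{pro}\label{pairs}
For every $q$ there are infinitely many $w$ with the following property. There are two $k$-linear arrangements of $(q^2+q+1)q^w+1$ lines, each with a line of corank three, which have the same number of points of each multiplicity, and of which exactly one is free.
\end{pro}

{\bf Proof of Proposition \ref{pairs}.} For a point $x\in\Pi$, the vectors $u\in k^3$ with $u\cdot x\in V$ form a subspace. It contains a given two-dimensional subspace for exactly $Q^2$ points $x$, and it is all of $k^3$ exactly for $x\in G$. So, when $\kappa=2$, the intersection points are:
\begin{itemize}
\item $q^2+q+1$ points at infinity, of multiplicity $Q+1$;
\item $Q^2/q^2$ points of multiplicity $q^2+q+1$;
\item $(q^2+q+1)(Q^2-Q^2/q^2)$ points of multiplicity $q+1$.
\end{itemize}
These numbers depend only on $q$ and $w$. It remains to realize both cases of (\ref{crit}) for infinitely many $h$.

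For the free case take $c=(1,\tau,\tau^2)$, with $\tau$ of degree $h$ over $k$. The conjugates of $[c]$ are distinct points of a smooth conic, so no three are collinear.

For the other case, let $a$ be algebraic over $k$. The roots of $X^{q^3}+aX^{q^2}+X$ form a $k$-space $C_a$ of dimension three. A basis $c$ of $C_a$ is admissible and satisfies $\det(c,F^2c,F^3c)=0$. If $C_{a'}=\lambda C_a$, then $\lambda^{q^3-1}=1$. So each point $[c]$ comes from only finitely many $a$, and we obtain infinitely many points, with orbits of unbounded size $h$. Rescaling $c$ so that one coordinate is $1$ puts it in $(\Fq_{q^h})^3$.~$\Box$

\end{document}
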